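# Approximating Geometric Knapsack with Rotations in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the two-dimensional geometric knapsack problem with rotations (2DKR). We are given $n$ rectangles with profits and a square knapsack, and we want to pack a subset of maximum profit. Rectangles may be turned by 90 degrees.

Kar, Khan and Wiese [2026] recently gave a PTAS for the cardinality case, and one for the weighted case in which all items are skewed. In both schemes the exponent of $n$ depends on the number of containers in a corridor decomposition. They also showed that, under the $k$-SUM conjecture, every approximation scheme needs time $n^{\Omega(1/\varepsilon)}$.

We show that only solutions dominated by a few large items are responsible for this hardness. For weighted 2DKR we compute in time $f(\varepsilon)\cdot n\log n$ a packing that loses an $\varepsilon$-fraction of the optimal profit and the profit of $O(1/\varepsilon)$ large items. This gives a near-linear time approximation scheme for skewed items, and one for the cardinality case whenever $\Omega(1/\varepsilon^2)$ items fit. For arbitrary cardinality instances we obtain running time $f(\varepsilon)\cdot n^{O(1/\varepsilon^2)}$. Up to a constant, this exponent is at most the square of the best possible one.

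The main tool is a weighted resource contraction lemma whose additive loss is optimal up to a constant factor. Its proof is elementary and uses no corridors.

## 1 Introduction

In the *two-dimensional geometric knapsack problem* (2DK) we are given a square knapsack $K=[0,N]^2$ and a set $I$ of $n$ items. Item $i$ is an open rectangle with integer width $w(i)\le N$, integer height $h(i)\le N$ and profit $p(i)>0$. A *packing* places some of the items inside $K$, axis-parallel and pairwise disjoint. We look for a packing $OPT$ of maximum total profit $opt$.

In the variant *with rotations* (2DKR), which is the subject of this paper, each item may be turned by 90 degrees. In the *cardinality case* all profits are 1.

The problem models cutting pieces from a sheet and placing advertisements on a page. Rotations are allowed whenever the material has no preferred direction. In such applications a solution often consists of many pieces, and the running time matters as much as the approximation factor.

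The best polynomial-time factor for 2DKR was $2+\varepsilon$ [11] until Gálvez, Grandoni, Heydrich, Ingala, Khan and Wiese [6] improved it to $3/2+\varepsilon$, and to $4/3+\varepsilon$ in the cardinality case. They introduced *resource contraction*: one gives up some profit in order to fit the remaining items into a slightly smaller knapsack. They asked whether a PTAS exists.

Kar, Khan and Wiese [12] answered this for cardinality 2DKR. They also answered it for weighted 2DKR when all items are *skewed*, i.e., very short in at least one dimension.

These schemes are far from efficient, for two reasons. They guess the exact sizes of all containers of a structured packing. They also sacrifice a number of items that depends on a corridor decomposition [1], so all solutions up to a corresponding size must be enumerated. Both quantities enter the exponent of $n$.

Some dependence on $\varepsilon$ in the exponent is unavoidable: under the $k$-SUM conjecture, even the cardinality case needs time $n^{\Omega(1/\varepsilon)}$ [12]. For squares, in contrast, near-linear time suffices [3]. This leaves open how expensive a $(1+\varepsilon)$-approximation for rectangles really is, and which instances make it expensive.

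### 1.1 Our contribution

We show that 2DKR can be solved almost optimally in near-linear time, up to the profit of a few large items. Running times count arithmetic operations, and $f$ always denotes some computable function.

**Theorem 1.** *There is an absolute constant $C$ such that for every $\varepsilon\in(0,1)$ there is a $\lambda>0$ with the following property. Given an instance of weighted 2DKR, in time $f(\varepsilon)\cdot n\log n$ one can compute a packing of profit at least*
$$(1-\varepsilon)\,opt-\frac{C}{\varepsilon}\,p_{large}.$$
*Here $p_{large}$ is the maximum profit of an item with both sides at least $\lambda N$, and $p_{large}=0$ if there is no such item.*

By the lower bound above, the additive term cannot be removed under the $k$-SUM conjecture. The theorem has three consequences.

**Corollary 2.**

1. *Cardinality 2DKR has a $(1-\varepsilon)$-approximation with running time $f(\varepsilon)\cdot n^{O(1/\varepsilon^2)}$. If $opt\ge 4C/\varepsilon^2$, then time $f(\varepsilon)\cdot n\log n$ suffices.*
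2. *Weighted 2DKR has a $(1-\varepsilon)$-approximation with running time $f(\varepsilon)\cdot n\log n$ if every item has a side shorter than $\lambda N$.*
3. *If $k$ items can be packed, then $k-O(\sqrt k)$ items can be packed in time $f(k)\cdot n\log n$.*

The first two statements strengthen the two approximation schemes of [12]. The third improves the parameterized approximation scheme of Grandoni, Kratsch and Wiese [8], which needs time $k^{O(k/\varepsilon)}n^{O(1/\varepsilon^3)}$ and may lose $\varepsilon k$ items. Packing all $k$ items is W[1]-hard [8].

The proof rests on the following structural result.

**Theorem 3 (Resource Contraction).** *For every integer $m\ge2$ there are computable constants $\mu_0,\lambda>0$ with the following property. Let $S$ be any set of items packed into $K$. Then there are a set $E\subseteq S$ and a set $S'\subseteq S$ such that:*

- *$E$ has at most $4m$ items, each with both sides at least $\lambda N$;*
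- *$p(S')\ge(1-2/m)\,p(S)-p(E)$;*
- *$S'$ can be packed, with rotations, into $[0,N]\times[0,(1-\mu_0)N]$.*

The bound on $|E|$ is optimal up to a constant factor. Take $q^2$ squares of side $N/q$ and unit profit. At most $q(q-1)$ of them fit into a knapsack of height less than $N$. For $m=4q$ this forces $|E|\ge q/2=m/8$.

Let us sketch the proof. Call a sequence of items a *tight path* if it leads from the left side of the knapsack to the right side and has only tiny gaps.

If every tight path has at least $m$ items, then there are $m$ disjoint sets of items, each of which meets all tight paths. After deleting the cheapest set, the packing can be compressed horizontally.

Otherwise there is a short tight path. We clear this path and small boxes around its gaps, and we compress vertically. This fails if the path contains a very flat item squeezed between tall ones, since removing that item frees almost no height. We therefore remove all such isolated flat items beforehand. They have small total area.

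Items of small total area can be rotated and put back into the freed strip. However, the strip we obtain is much thinner than what these items need. We resolve this by running the argument at $m$ different scales. At one of the scales, the removed items that do not fit back have negligible profit.

Given the free strip, we avoid guessing container sizes altogether. We glue input items into a constant number of rectangular *pieces* and solve the instance formed by the pieces exactly. Containers appear only in the analysis, and the strip absorbs the rounding errors.

**What we do not achieve.** We obtain no PTAS for 2DK without rotations. We also obtain none for weighted 2DKR when a few large items carry a constant fraction of the profit. For the cardinality case, a gap between the exponents $1/\varepsilon$ and $1/\varepsilon^2$ remains.

### 1.2 Other related work

The contraction lemma of [6] keeps a constant fraction of the profit. The one of [12] keeps $(1-\varepsilon)|OPT|-d_\varepsilon$ items, where $d_\varepsilon$ comes from the corridor decomposition.

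The idea of freeing a strip by deleting the items on and around a path of nearly touching items goes back to [8]. There the width of the strip depends on the number of packed items. The treatment of isolated flat items and the combination of scales are what let us remove this dependence and allow profits.

Our algorithm uses linear grouping as in [13]. It also uses the idea of keeping only the narrowest items of each rounded height, as in [8].

For general weighted instances, the best published polynomial-time factors are $1.497+\varepsilon$ with rotations and $13/7+\varepsilon$ without [12]. In pseudo-polynomial time, both variants have a $(4/3+\varepsilon)$-approximation [7]. There is a QPTAS for quasi-polynomially bounded input numbers [1], and a PTAS if profits equal areas [2].

An EPTAS is known for squares, and for rectangles if both sides of the knapsack may be enlarged [9]. Buchem, Deuker and Wiese [3] give near-linear time algorithms: an approximation scheme for squares, and constant-factor approximations for rectangles. See [4] for a survey.

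## 2 Resource Contraction via Tight Paths

In this section we prove Theorem 3. From now on we scale the instance so that $N=1$. We write $a(S)$ for the total area of a set $S$. The *length* $\ell(i)$ of an item is its longer side, and its *thickness* $s(i)$ is its shorter side. Projections of items to the axes are open intervals.

A *vertical chain* of a packing is a sequence of items in which each item lies above the previous one and their $x$-projections intersect. *Horizontal chains* are defined symmetrically.

**Lemma 4.** *Consider a packing, and assign a new height $h'(i)>0$ to each item. If every vertical chain has total new height at most $H$, then the items, with their new heights and their old $x$-projections, can be packed into $[0,1]\times[0,H]$. The symmetric statement holds for horizontal chains.*

*Proof.* Put the top side of item $i$ at the maximum total new height of a vertical chain that ends in $i$. If the $x$-projections of two items intersect, then every chain ending in the lower item extends to the upper one. So the two items do not overlap. ∎

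The next lemma contracts the knapsack at a single scale. For now it ignores the profit of a set $Z$ of small area.

**Lemma 5.** *Let $m\ge2$ be an integer and let $\alpha\in(0,1)$. Put $\gamma=1/\lceil 34m/\alpha\rceil$ and $\mu=\alpha\gamma^2/2$. For every set $S$ packed into $K$ there are sets $Z,D,E\subseteq S$ with*
$$a(Z)\le\alpha,\qquad p(D)\le p(S)/m,\qquad |E|\le4m,$$
*such that $S\setminus(Z\cup D\cup E)$ can be packed, with rotations, into $[0,1]\times[0,1-\mu]$.*

*Proof.* Divide $K$ into a grid with *columns* $(k\gamma,(k+1)\gamma)$ and *rows* $[r\gamma,(r+1)\gamma)$. Call an item *flat* if its height in the given packing is at most $\gamma$.

A flat item *belongs* to a grid cell if its $x$-projection contains the column of the cell and its bottom side lies in the row of the cell. An item may belong to several cells or to none. A cell is *sparse* if the items belonging to it have total height less than $\mu$.

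Let $Z_0$ be the set of items that belong to some sparse cell. There are $\gamma^{-2}$ cells and all widths are at most 1. Hence $a(Z_0)\le\mu\gamma^{-2}=\alpha/2$.

A horizontal chain $v_1,\dots,v_t$ has $t+1$ *gaps*. These are the horizontal distances from the left side of $K$ to $v_1$, between consecutive items, and from $v_t$ to the right side of $K$. A *tight path* is a nonempty horizontal chain in $S\setminus Z_0$ all of whose gaps are at most $\gamma$.

**Case 1: every tight path has at least $m$ items.** For $v\in S\setminus Z_0$, let $d(v)$ be the minimum number of items in a horizontal chain of $S\setminus Z_0$ that ends in $v$ and whose gaps, except possibly the last one, are at most $\gamma$. Put $d(v)=\infty$ if there is no such chain.

Along a tight path, $d$ starts at 1, increases by at most 1 in each step, and ends at a value of at least $m$. Hence each of the disjoint sets $d^{-1}(1),\dots,d^{-1}(m)$ meets every tight path. Let $D$ be the least profitable of these sets, and put $Z=Z_0$ and $E=\emptyset$.

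Every horizontal chain of the remaining items has a gap larger than $\gamma$. So its total width is less than $1-\gamma\le1-\mu$. We apply Lemma 4 and turn the whole packing by 90 degrees.

**Case 2: there is a tight path $v_1,\dots,v_t$ with $t<m$.** For $j=0,\dots,t$, let $e_j$ be a closed horizontal segment, possibly a single point, that bridges the $j$-th gap. We choose its ordinate $y_j$ inside the $y$-projections of the one or two path items next to this gap.

Let $Q_j$ be the open rectangle of all points at $\ell_\infty$-distance less than $\gamma$ from $e_j$. It has width at most $3\gamma$ and height $2\gamma$. If $v_j$ is flat and its bottom side lies in the row $[r\gamma,(r+1)\gamma)$, we also define the band $B_j=[0,1]\times[r\gamma,(r+2)\gamma]$.

We remove the following items:

- all items of $Z_0$;
- all items that intersect some $Q_j$, which includes $v_1,\dots,v_t$;
- all items contained in some band $B_j$.

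Consider the items that intersect $Q_j$. Those of width at most $3\gamma$ lie in a vertical strip of width $9\gamma$. Those of height at most $2\gamma$ lie in a horizontal strip of height $6\gamma$. Every other one is wider and higher than $Q_j$, so it contains a corner of $Q_j$. There are at most four items of this last kind.

Let $E$ consist of the items of the last kind, over all $j$. Let $Z$ consist of all other removed items, and let $D=\emptyset$. Then $|E|\le4(t+1)\le4m$ and
$$a(Z)\le\alpha/2+m\,(9\gamma+6\gamma+2\gamma)\le\alpha .$$

By Lemma 4, it remains to show that every vertical chain $u_1,\dots,u_r$ of remaining items has total height at most $1-\mu$.

Bridge the vertical gaps of this chain by closed vertical segments $g_0,\dots,g_r$. Here $g_0$ starts at the bottom of $K$ and $g_r$ ends at the top of $K$. We choose the abscissa of each segment inside the $x$-projections of the chain items next to it, and not equal to a multiple of $\gamma$. The lengths of the segments sum to $1-\sum_i h(u_i)$. So it suffices to find one segment of length at least $\mu$.

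Join consecutive segments $g_{i-1},g_i$ by a straight line through $u_i$. This gives a curve from the bottom of $K$ to its top. In the same way, the segments $e_j$ and straight lines through the items $v_j$ form a curve from the left side of $K$ to its right side. The two curves meet in some point $z$.

The second curve lies in the union of the open rectangles $v_j$ and $Q_j$, and no remaining item intersects this union. Hence $z$ lies on one of the segments $g_i$. Call this segment $g$, and let $x$ be its abscissa.

Each endpoint of $g$ lies either on the boundary of $K$, or on a horizontal side of a remaining item whose $x$-projection contains $x$. This gives the following fact.

> $(*)$ If an open axis-parallel rectangle $O$ contains $z$ and intersects no remaining item, then $g$ contains the whole vertical chord of $O\cap K$ through $z$.

If $z\in Q_j$ for some $j$, then $g$ has length at least $\gamma\ge\mu$ by $(*)$. The same holds if $z\in v_j$ and $v_j$ is not flat.

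In the remaining case, $z$ lies in a flat item $v_j$ and outside $Q_{j-1}\cup Q_j$. The ordinate of $z$ differs from both $y_{j-1}$ and $y_j$ by less than $\gamma$. Therefore $z$ has distance at least $\gamma$ from both vertical sides of $v_j$. So the $x$-projection of $v_j$ contains the column of $x$, and $v_j$ belongs to a cell in this column.

This cell is not sparse, because $v_j\notin Z_0$. Let $F$ be the set of items that belong to it. The items of $F$ have total height at least $\mu$, and all of them cross the vertical line at $x$. They are contained in $B_j$, so all of them were removed.

We claim that $g$ crosses every item $v\in F$ completely. By $(*)$, it crosses $v_j$ completely. Suppose that the upper endpoint of $g$ is below the top side of $v$. Then this endpoint lies on the bottom side of a remaining item $u$ that crosses the line at $x$. As $u$ and $v$ are disjoint, $u$ lies below $v$, and it lies above $v_j$. Thus $u\subseteq B_j$, so $u$ was removed, a contradiction. The argument for the lower endpoint is symmetric.

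Hence $g$ has length at least $\mu$. ∎

We can now control the profit of $Z$ by combining $m$ scales.

*Proof of Theorem 3.* Put $\alpha_1=1/2$. For $j=1,\dots,m$, let $\mu_j$ be the value of $\mu$ in Lemma 5 for $\alpha=\alpha_j$, and put $\alpha_{j+1}=\mu_j^2/64$. Note that $\alpha_{j+1}\le\alpha_j/2$. Define $\lambda=\alpha_m/(4m)$ and $\mu_0=\mu_m/2$.

Apply Lemma 5 to the same packing of $S$ once for each $\alpha_j$, obtaining sets $Z_j,D_j,E_j$. Move all items of thickness less than $\lambda$ from $E_j$ to $Z_j$. These items have total area at most $4m\lambda\le\alpha_j$, so now $a(Z_j)\le2\alpha_j$.

Let $U_j=Z_j\cup\dots\cup Z_m$ and $U_{m+1}=\emptyset$. The $m$ sets $U_j\setminus U_{j+1}$ are disjoint. Fix an index $j$ with $p(U_j\setminus U_{j+1})\le p(S)/m$.

By Lemma 5, the set $S\setminus(U_j\cup D_j\cup E_j)$ can be packed with height at most $1-\mu_j$.

Moreover, $a(U_{j+1})\le4\alpha_{j+1}=\mu_j^2/16$. In particular, every item of $U_{j+1}$ has thickness at most $\mu_j/4$. By Lemma 7, these items fit into a strip of width 1 and height $\mu_j^2/8+\mu_j/4\le\mu_j/2$. We put this strip on top of the other items.

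The resulting packing has height at most $1-\mu_j/2\le1-\mu_0$. Every item of $S$ that it misses lies in $U_j\setminus U_{j+1}$, in $D_j$, or in $E:=E_j$. ∎

## 3 A Near-Linear Time Algorithm

In this section we prove Theorem 1 and Corollary 2. We aim for profit $(1-O(\varepsilon))\,opt-O(1/\varepsilon)\,p_{large}$. Theorem 1 then follows by rescaling $\varepsilon$. We assume that $1/\varepsilon\ge10$ is an integer.

### 3.1 Item classification

Let $\mu_0$ and $\lambda$ be given by Theorem 3 for $m=1/\varepsilon$. Put $\mu=\min\{\mu_0/4,\varepsilon\}$. Let $c=c(\mu)$ be the number of containers in Lemma 9. Define
$$\rho=\frac{\mu}{8c},\qquad \sigma=\mu\rho,\qquad \delta=\mu\sigma .$$

Choose a rational $\eta\in(0,\sigma]$ so small that
$$\bigl((4c+1)J+1\bigr)\,\eta\le\frac\mu4,\qquad\text{where}\quad J=\left\lceil\log_{1+\varepsilon}\frac1{\varepsilon\delta\eta}\right\rceil .\tag{1}$$
This is possible because $J$ grows only logarithmically in $1/\eta$. Finally, put $\theta=\delta\eta^2/2$ and $M=\lceil 1/(\delta\theta)\rceil$. All these constants depend only on $\varepsilon$.

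We classify an item $i$ as:

- *small* if $\ell(i)\le\delta$;
- *thin* if $\ell(i)>\delta$ and $s(i)\le\theta$;
- *big* if $\ell(i)>\delta$ and $s(i)>\theta$.

Comparing areas shows that every packing contains fewer than $M$ big items. It also shows that the thin items of a packing have total thickness less than $1/\delta$.

Let $p_{\max}$ be the largest profit of an item. We try all values $V=2^jp_{\max}$ with $0\le j\le\lceil\log_2n\rceil$. One of them satisfies $opt\le V<2\,opt$, and we call it *correct*.

### 3.2 Gluing items into pieces

A *piece* is a rectangle together with a set of items packed into it. Its profit is the total profit of these items. For each $V$ we construct $O_\varepsilon(1)$ pieces with pairwise disjoint item sets.

**Big items.** Ignore the big items of profit less than $\varepsilon V/M$. Consider any other big item in one of its two orientations, with height $h$ and profit $p$. Its *signature* is the pair
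$$\left(\left\lceil \frac{hM}{\mu}\right\rceil,\ \left\lfloor\log_{1+\varepsilon}\frac{pM}{\varepsilon V}\right\rfloor\right).$$
Since $p\le V$, there are $O_\varepsilon(1)$ signatures.

For each signature, we *keep* the $M$ narrowest items that have this signature, or all of them if there are fewer. If both orientations of an item have the signature, the item is counted once, with the smaller width. Every kept item forms a piece by itself.

**Thin items.** The *density* of a thin item is $p(i)/s(i)$. Ignore the thin items of density less than $\varepsilon\delta V$. Call those of density at least $V/\eta$ *dense*.

For the correct $V$, the dense items have total thickness at most $\eta$. Otherwise we could stack some of them to a total thickness in $(\eta,\eta+\theta]$. This would be a feasible packing of profit more than $V\ge opt$. So we reject $V$ if the total thickness of the dense items exceeds $\eta$. Otherwise we stack all of them into one piece of size $1\times\eta$.

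Partition the other thin items into $J$ *classes*, so that densities within a class differ by a factor of at most $1+\varepsilon$. Sort each class by non-decreasing length. Scan it in this order and cut it into maximal consecutive runs of total thickness at most $\eta$.

Stacking the items of a run gives a *bundle*. Its length is that of its longest item, and its thickness is the total thickness of the run. Every bundle except the last one of its class has thickness more than $\eta-\theta$. The first $\lceil1/(\delta\eta)\rceil+4c+1$ bundles of each class, or all of them if there are fewer, are pieces.

**Small items.** Sort the small items by non-increasing ratio of profit to area. Cut this list into maximal consecutive runs of total area at most $(1-2\mu)\sigma^2$.

Since $\delta=\mu\sigma$, Lemma 8 packs each run into a $\sigma\times\sigma$ *square*. Every run except the last one has area at least $(1-3\mu)\sigma^2$. The first $\lceil1/\sigma^2\rceil+c$ squares, or all of them if there are fewer, are pieces.

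### 3.3 A profitable packing of the pieces

**Lemma 6.** *For the correct $V$, there is a packing of pieces into $K$, with rotations, of profit at least $(1-O(\varepsilon))\,opt-(4/\varepsilon)\,p_{large}$.*

*Proof.* By Theorem 3, there is a packing of items with height at most $1-4\mu$ and profit at least $(1-2\varepsilon)\,opt-(4/\varepsilon)\,p_{large}$.

We delete the ignored items from it. The ignored big items have total profit at most $\varepsilon V$, and so do the ignored thin items. We also take out the dense items. We will regain their profit at the end.

**Step 1: exchanging big items.** Suppose that the packing contains a big item $i$ that was not kept. Then $M$ items were kept for the signature that $i$ has in the packing. The packing contains fewer than $M$ big items, so one of these $M$ items, say $i'$, is unused.

In a suitable orientation, $i'$ is no wider than $i$, and it is higher than $i$ by at most $\mu/M$. Also $p(i')\ge p(i)/(1+\varepsilon)$. We substitute $i'$ for $i$, and repeat until all big items are kept ones.

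Each position is affected at most once, and there are fewer than $M$ positions. By Lemma 4, the new set has a packing of height at most $1-3\mu$.

**Step 2: containers.** We apply Lemma 9 with parameter $\mu$ and lose an $O(\mu)$-fraction of the profit. We obtain a set $S$ packed into at most $c$ containers, within height $(1+\mu)(1-3\mu)\le1-2\mu$.

The top strip of $K$ of height $2\mu$ is now empty. We call it the *reserve*. The big items of $S$ are already pieces. In the next two steps we replace the thin and the small items of $S$ by pieces.

**Step 3: thin items.** Fix a class, and let $X<1/\delta$ be the total thickness of its items in $S$. Split these items into at most $2c$ *groups*, according to their container and their orientation.

Consider a group of total thickness $X_g$. Sort its items by non-decreasing length. Let them cover the interval $(0,X_g]$ in this order, each with a half-open interval as long as its thickness.

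For $t=1,\dots,\lfloor X_g/\eta\rfloor-1$ we create a *slot*. This is a rectangle of thickness $\eta$, oriented like the items of the group. Its length is that of the item covering the point $t\eta$.

We charge this slot to the interval $(t\eta,(t+1)\eta]$. All items that cover part of this interval are at least as long as the slot. So the slots of a group have no more total thickness and no more total area than its items. Also, no slot is longer than the longest item of its group.

Let $q$ be the number of slots of the class. Then $X/\eta-4c\le q\le X/\eta$.

We claim that, for each $k\le q$, the $k$-th bundle of the class fits into the $k$-th shortest slot. Let $L$ be the length of this slot. If slot $t$ of a group has length at most $L$, then the items of that group of length at most $L$ have total thickness at least $t\eta$.

Summing over the groups, the items of the class of length at most $L$ have total thickness at least $k\eta$. Every bundle has thickness at most $\eta$. Hence the class has at least $k$ bundles, and its first $k$ bundles contain only items of length at most $L$. This proves the claim.

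We assign the first $q$ bundles to the containers of their slots. We assign the next $4c+1$ bundles, as far as they exist, to the reserve. All these bundles are pieces. Either they contain the whole class, or their total thickness is at least
$$\left(\frac X\eta+1\right)(\eta-\theta)\ \ge\ X+\eta-\frac{2\theta}{\delta\eta}\ =\ X .$$
In both cases, their profit is at least $1/(1+\varepsilon)$ times the profit of the items of this class in $S$.

**Step 4: small items.** Let $A_B$ be the total area of the small items in a container $B$, and let $A=\sum_BA_B$. Going through the squares in their order, and as far as they exist, we assign $\lfloor A_B/\sigma^2\rfloor$ squares to each container $B$ and $c$ more to the reserve.

Either these squares contain all small input items, or there are at least $A/\sigma^2$ of them and each holds area at least $(1-3\mu)\sigma^2$. In the second case they hold a prefix of the sorted list of area at least $(1-3\mu)A$. In both cases, their profit is at least $1-3\mu$ times the profit of the small items of $S$.

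**Step 5: filling the containers.** Each container now has its big items and some assigned bundles and squares. The total area of these pieces is at most the area of the container. We distinguish three types of containers.

- *Horizontal and vertical containers.* By symmetry, consider a horizontal one. It contained fewer than $1/\delta$ thin items with vertical longer side. Their total thickness is less than $\theta/\delta<\eta$, so they created no slots. Hence all its bundles lie horizontally, and they can be stacked with its big items inside the container. Its small items had total area at most $\delta\le\rho$. We move its squares to the reserve.

- *Area containers with a side shorter than $\rho$.* We move all pieces of such a container to the reserve. Their total area is at most $\rho$, and each has thickness at most $\rho$.

- *All other area containers.* Since $\eta\le\sigma=\mu\rho$, every piece is $\mu$-small for the container. We take the pieces in order of non-increasing ratio of profit to area, as long as they use at most a $(1-2\mu)$-fraction of the area of the container. One piece uses at most a $\mu^2$-fraction of this area, so we keep at least a $(1-3\mu)$-fraction of their profit. By Lemma 8, the selected pieces fit.

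**Step 6: filling the reserve.** We add the piece of dense items to the reserve. By (1), the total area of the pieces in the reserve is at most
$$c\rho+c\sigma^2+\bigl((4c+1)J+1\bigr)\eta\ \le\ \frac\mu8+\frac\mu8+\frac\mu4\ =\ \frac\mu2 .$$
Each of them has thickness at most $\rho\le\mu$ and length at most 1. By Lemma 7, they fit into a strip of height $2\mu$.

After the application of Theorem 3, every step lost at most $O(\varepsilon)\,opt$ of the profit. The lemma follows. ∎

### 3.4 Main algorithm

*Proof of Theorem 1.* For each value of $V$, we construct the pieces and find their most profitable packing by exhaustive search. We output the best packing found, with every piece replaced by its items. Lemma 6 bounds its profit.

To search exhaustively among $r$ rectangles, we enumerate a subset, an orientation of each chosen rectangle, and for each pair one of the four relations left, right, above and below. Each choice gives a system of difference constraints for the coordinates. This takes time $2^{O(r^2)}$, and here $r=O_\varepsilon(1)$.

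We sort the items once by length, once by thickness, and once by ratio of profit to area. After that, for one value of $V$, the pieces and their contents can be computed in time $O_\varepsilon(n)$. The packings of the squares do not depend on $V$, and they are computed once in time $O(n\log n)$. There are $O(\log n)$ values of $V$, so the total time is $f(\varepsilon)\cdot n\log n$. ∎

*Proof of Corollary 2.* For the first statement, run Theorem 1 with parameter $\varepsilon/2$. This packs at least $(1-\varepsilon/2)\,opt-2C/\varepsilon$ items. If $opt\ge4C/\varepsilon^2$, this is at least $(1-\varepsilon)\,opt$. To cover smaller optima, we also test every set of at most $4C/\varepsilon^2$ items by exhaustive search, and we return the best packing found.

The second statement is the case $p_{large}=0$ of Theorem 1.

For the third statement we may assume $k\ge2$. Give all items profit 1 and apply Theorem 1 with $\varepsilon=1/\lceil\sqrt k\rceil$. This packs at least $k-\sqrt k-C\lceil\sqrt k\rceil$ items. ∎

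## 4 Open Problems

Is the right exponent for cardinality 2DKR $1/\varepsilon$ or $1/\varepsilon^2$? By Corollary 2, only instances with $opt=O(1/\varepsilon^2)$ matter for this question. Since Theorem 3 is tight, a faster algorithm cannot rely on contraction alone.

Does an analogue of Theorem 1 hold without rotations? Very thin horizontal and vertical items can then no longer share one strip. They interact as in the L-packings of [6], and a constant number of rectangular containers does not suffice.

Finally, is there an approximation scheme for general weighted 2DKR whose exponent is polynomial in $1/\varepsilon$?

## References

[1] A. Adamaszek and A. Wiese. A quasi-PTAS for the two-dimensional geometric knapsack problem. SODA 2015.

[2] N. Bansal, A. Caprara, K. Jansen, L. Prädel and M. Sviridenko. A structural lemma in 2-dimensional packing, and its implications on approximability. ISAAC 2009.

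[3] M. Buchem, P. Deuker and A. Wiese. Approximating the geometric knapsack problem in near-linear time and dynamically. SoCG 2024.

[4] H. I. Christensen, A. Khan, S. Pokutta and P. Tetali. Approximation and online algorithms for multidimensional bin packing: a survey. *Computer Science Review*, 2017.

[5] E. G. Coffman, M. R. Garey, D. S. Johnson and R. E. Tarjan. Performance bounds for level-oriented two-dimensional packing algorithms. *SIAM Journal on Computing*, 1980.

[6] W. Gálvez, F. Grandoni, S. Heydrich, S. Ingala, A. Khan and A. Wiese. Approximating geometric knapsack via L-packings. FOCS 2017. arXiv:1711.07710.

[7] W. Gálvez, F. Grandoni, A. Khan, D. Ramírez-Romero and A. Wiese. Improved approximation algorithms for 2-dimensional knapsack: packing into multiple L-shapes, spirals, and more. SoCG 2021. arXiv:2103.10406.

[8] F. Grandoni, S. Kratsch and A. Wiese. Parameterized approximation schemes for independent set of rectangles and geometric knapsack. ESA 2019.

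[9] S. Heydrich and A. Wiese. Faster approximation schemes for the two-dimensional knapsack problem. SODA 2017.

[10] K. Jansen and R. Solis-Oba. Rectangle packing with one-dimensional resource augmentation. *Discrete Optimization*, 2009.

[11] K. Jansen and G. Zhang. On rectangle packing: maximizing benefits. SODA 2004.

[12] D. Kar, A. Khan and A. Wiese. Approximation schemes and structural barriers for the two-dimensional knapsack problem with rotations. arXiv:2603.23970, 2026.

[13] C. Kenyon and E. Rémila. A near-optimal solution to a two-dimensional cutting stock problem. *Mathematics of Operations Research*, 2000.

## A Some Tools

We state the three known results used above. The first two concern the Next-Fit-Decreasing-Height algorithm (NFDH), which packs $n$ rectangles in time $O(n\log n)$.

**Lemma 7 ([5]).** *Rectangles of length at most 1, thickness at most $s$ and total area $A$ can be packed into a strip of width 1 and height $2A+s$. It suffices to turn their longer sides horizontal and apply NFDH.*

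A rectangle is *$\beta$-small* for a box if its width is at most $\beta$ times the width of the box and its height is at most $\beta$ times the height of the box.

**Lemma 8 ([6], appendix on NFDH).** *If all rectangles of a set are $\beta$-small for a box, and their total area is at most $1-2\beta$ times the area of the box, then NFDH packs all of them into the box.*

A *container packing* with parameter $\beta$ consists of pairwise disjoint boxes, called *containers*, such that every packed item lies in one of them. There are three kinds of containers:

- in a *horizontal* container, the items are stacked on top of each other;
- in a *vertical* container, the items stand next to each other;
- in an *area* container, all items are $\beta$-small for the container.

**Lemma 9 (Resource Augmentation Packing Lemma of [6], based on [10]).** *For every $\beta\in(0,1)$ there is a computable integer $c(\beta)$ with the following property. If a set $S$ of items is packed into a box of size $a\times b$, then some $S'\subseteq S$ with $p(S')\ge(1-O(\beta))\,p(S)$ has a container packing with parameter $\beta$ and at most $c(\beta)$ containers inside a box of size $a\times(1+\beta)b$. The items keep their orientations.*
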